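# One-particle density matrix of a disordered interacting chain in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the one-particle density matrix (OPDM) of individual eigenstates of a half-filled, strongly disordered chain of interacting fermions. Numerical work finds a jump in its eigenvalues at the Fermi index, and this jump is used as an order parameter for many-body localization. We analyze the limit of infinite length without assuming localization or thermalization. For strong Gaussian disorder, any nonzero interaction and any finite nonzero temperature, we prove that the eigenvalues become dense in $[0,1]$, so the jump vanishes. For box disorder they fill the range of the Fermi function, to any prescribed resolution once the disorder is strong enough. At infinite temperature, extensively many eigenvalues lie near $1/2$. We also prove that the OPDM decays in space with an arbitrarily large power at strong disorder, uniformly in the length.

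## I. Introduction

Perturbation theory predicts that a disordered system of interacting fermions can remain insulating at nonzero energy density [1]. This many-body localized (MBL) phase is described by quasi-local conserved occupation numbers [2]. For the standard spin chains, their construction rests on an assumption about level statistics [3], and the extrapolation of numerical data to long chains is disputed [4].

Bera *et al.* [5,6] proposed to characterize an eigenstate $|n\rangle$ by its OPDM,
$$\rho_{xy}=\langle n|c_x^\dagger c_y|n\rangle .$$
Its eigenvectors are the natural orbitals, and its eigenvalues $n_1\ge\dots\ge n_L$ are the occupations. For $N$ particles on $L\le18$ sites at strong disorder, they found localized natural orbitals and a discontinuity $\Delta n=n_N-n_{N+1}$ close to one. They argued that $\Delta n$ stays positive in the MBL phase, as in a Fermi liquid. The discontinuity has since been observed up to $L=64$ [7], and a dynamical version has been measured on a quantum processor [8].

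There are reasons to question the extrapolation. The discontinuity is smeared after a quench [9]. Eigenstates are expected to contain extensively many local resonances [10]. Resonant cat states have been found numerically [11], and rare resonances dominate the mean deviation of eigenstates from Slater determinants [12]. To our knowledge, however, no theorem describes the occupation spectrum of excited eigenstates as $L\to\infty$.

In this work we prove such theorems. Our main result is that $\Delta n\to0$ for strong Gaussian disorder, at every nonzero interaction and every finite nonzero temperature. For the box disorder of Ref. [6] we obtain a corresponding statement at finite resolution. The only nonelementary input is a theorem of De Roeck, Giacomin, Huveneers and Prośniak on rare localized segments [13]. As in Refs. [13,14], these segments serve as bottlenecks.

The intermediate occupations come from rare clusters with nested mirror symmetries. Repeated reflections are a known obstruction to single-particle localization [15]. Mirror-symmetric interacting chains were studied in Refs. [16,17], and hierarchical mirror structures in Ref. [18]. What we add is a proof that such clusters thermalize a whole column of the OPDM, and that this survives their coupling to an arbitrarily long chain.

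First, we relate OPDM elements to finite-time dynamics and define the model. Second, we prove spatial decay of the OPDM. Third, we analyze the occupation spectrum. We close with the questions that remain open.

## II. Conserved quantities and OPDM elements

For an operator $B$ and a Hamiltonian $H$, write $|B|^2=B^\dagger B$ and
$$B(t)=e^{iHt}Be^{-iHt},\qquad B_T=\frac1T\int_0^TB(t)\,dt,\qquad PB=\lim_{T\to\infty}B_T .$$
Thus $PB$ is the conserved part of $B$. Since $B$ and $B_T$ have the same eigenstate expectation values, the Cauchy–Schwarz inequality gives
$$|\langle n|B|n\rangle|^2\le\langle n|\,|B_T|^2\,|n\rangle . \tag{1}$$
The right side is linear in the state and involves only times up to $T$. It can therefore be estimated without knowing the eigenstates.

Let $\pi$ be a stationary state. The components $B_\omega$ of $B$ at different Bohr frequencies satisfy $\pi(B_\omega^\dagger B_{\omega'})=0$. Hence
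$$\pi(|PB|^2)=\inf_T\pi(|B_T|^2)=\lim_{T\to\infty}\pi(|B_T|^2). \tag{2}$$

We also use two standard bounds for Hermitian $K$ and $Y$. Replacing $K$ by $K+Y$ changes $\ln\operatorname{Tr}e^K$ by at most $\|Y\|$, and changes $e^K/\operatorname{Tr}e^K$ by at most $2\|Y\|$ in trace norm.

## III. Model

On a ring of even length $L$, with $N=L/2$ particles, let
$$H=\sum_x\Big[-\tfrac12(c_x^\dagger c_{x+1}+c_{x+1}^\dagger c_x)+\epsilon_x\hat n_x+V(\hat n_x-\tfrac12)(\hat n_{x+1}-\tfrac12)\Big]. \tag{3}$$
The $\epsilon_x$ are independent. They are either uniform on $[-W,W]$ (box disorder) or centered Gaussian with variance $W^2$. The box case is the nearest-neighbor model of Ref. [6].

The $N$-particle spectrum is almost surely simple, because its discriminant is a polynomial that is nonzero for large generic potentials. We draw the potentials and then draw **one eigenstate** with probability $e^{-\beta E_n}/Z_N$. Probabilities and the average $\mathbb E$ refer to both steps. The canonical Gibbs state at fixed potentials is $\langle\cdot\rangle_\beta$. Constants $C$ may depend on $V$ and change from line to line.

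The map $c_x\to(-1)^xc_x^\dagger$ reverses the potentials and sends $n_\alpha$ to $1-n_{L+1-\alpha}$. The map $c_x\to(-1)^xc_x$ shows that $(\beta,V)$ and $(-\beta,-V)$ have the same occupation statistics. We may therefore take $\beta\ge0$.

A strongly detuned site acts as a barrier.

**Lemma 1.** *Suppose that each of $m$ nonadjacent sites has a potential differing from those of both its neighbors by at least $h\ge1$. Let $H^{\rm fr}$ be $H$ without the hopping terms at these sites. There is a number-conserving anti-Hermitian $Y$ with*
$$\|Y\|+\|e^YHe^{-Y}-H^{\rm fr}\|\le Cm/h .$$
*In particular, the evolutions of $B$ under $H$ and $H^{\rm fr}$ differ by at most $Cm(1+|t|)\|B\|/h$.*

*Proof.* Let $J=H-H^{\rm fr}$ and $H_\epsilon=\sum_x\epsilon_x\hat n_x$. Summing over the detuned sites $y$ and their neighbors $y'$, set
$$Y=-\sum_{y,y'}\frac{c_y^\dagger c_{y'}-c_{y'}^\dagger c_y}{2(\epsilon_y-\epsilon_{y'})}.$$
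Then $[Y,H_\epsilon]=-J$. The $s$-derivative of $e^{sY}(H^{\rm fr}+sJ)e^{-sY}$ therefore has norm $\|[Y,H^{\rm fr}+sJ-H_\epsilon]\|\le Cm/h$. Integrate over $s\in[0,1]$. ∎

## IV. Properties of the natural orbitals

### A. Spatial decay of the OPDM

**Theorem 1.** *For every $V$ and $z>0$ there are $W_0(V,z)$ and $C_z$ such that, for either disorder distribution, all $W\ge W_0$, all $\beta\ge0$ and all $L$,*
$$\mathbb E|\rho_{yx}|^2\le C_z(1+\beta)\,r^{-z},\qquad r=\operatorname{dist}(x,y)\ge1 . \tag{4}$$
*The bound also holds conditionally on the potentials at distance less than $r/8$ from $x$.*

To see what this implies for the natural orbitals, cut the ring into $\lceil L/R\rceil$ blocks of at most $R\le L$ sites. Diagonalize the block-diagonal part of $\rho$, obtaining orbitals $\chi_\alpha$ and eigenvalues $\tilde n_\alpha$. Each cut separates at most $2r$ ordered pairs at distance $r$, so Eq. (4) with $z=3$ gives
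$$\frac1L\,\mathbb E\sum_\alpha\|(\rho-\tilde n_\alpha)\chi_\alpha\|^2\le\frac{C(1+\beta)}R .$$
Thus there is a complete orthonormal set of strictly localized approximate natural orbitals, with an error bound independent of $L$. The exact orbitals could still hybridize when their occupations are nearly equal.

The next two subsections prove Theorem 1.

### B. Insulating segments

We use the following special case of Theorem 1 of Ref. [13]. Consider $\ell$ spins with Hamiltonian
$$\sum_x\theta_xZ_x+\sum_x\kappa Z_xZ_{x+1}+(\gamma/2)^2\sum_xw_{x,x+1}.$$
Here the $\theta_x$ are independent and uniform on $[0,1]$, $|\kappa|<1$, and the $w_{x,x+1}$ are fixed Hermitian two-site operators of norm at most one. There are constants $\gamma_0,c,c'>0$ such that, for $\gamma<\gamma_0$, the following holds with probability at least $e^{-\gamma^{c'}\ell}$. Some unitary $U$ diagonalizes the Hamiltonian in the $Z$ basis, and every $O$ supported on an interval has an expansion
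$$U^\dagger OU=\sum_{j\ge0}O_j,\qquad\|O_j\|\le\gamma^{cj}\|O\|, \tag{5}$$
with $O_j$ supported within distance $j$ of that interval.

**Lemma 2.** *There are $C_1,c_1,k_0,W_*>0$, depending only on $V$, with the following property. For $W\ge W_*$ and $k\ge k_0$, an isolated segment of $5k$ sites satisfies*
$$\|\{d(t),d'\}\|\le C_1(1+|t|)W^{-c_1k}\quad\text{for all }t \tag{6}$$
*with probability at least $e^{-10k}$. Here $d$ and $d'$ are any creation or annihilation operators at opposite ends of the segment.*

We call a segment satisfying Eq. (6) *insulating*. A uniform shift of its potentials only multiplies $d(t)$ by a phase, so it preserves this property.

*Proof.* Take box disorder first. Apply the Jordan–Wigner transformation, discard a constant and a multiple of the particle number, and divide by $W$. This gives the spin Hamiltonian above, with $\kappa=V/4W$ and $\gamma=\sqrt{2/W}$.

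Apply Eq. (5) to each term of the Hamiltonian and take diagonal parts. Up to an error $Ck\gamma^{ck}$, the diagonalized Hamiltonian is then a sum of commuting terms, each on at most $2k+2$ consecutive sites. Up to errors $C\gamma^{ck}$, the transformed end spins act on the first and last $k+1$ sites.

Under the truncated dynamics, the first of these operators stays within the first $3k+2$ sites. For $k\ge3$ it therefore commutes with the second. In the original time units, the commutator of the end spins is thus at most $Ck(1+W|t|)\gamma^{ck}$.

The first fermion operator is an end spin. The last is an end spin times the conserved parity. Hence the anticommutator in Eq. (6) obeys the same bound. For large $k$ and $W$ this gives Eq. (6) with $c_1=c/4$, with probability at least $e^{-5k}$.

On $[-W,W]$ the Gaussian density exceeds $e^{-1}$ times the box density. The Gaussian case therefore costs at most another factor $e^{-5k}$. ∎

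Let $A$ be an arc that begins and ends with an insulating segment, and let $x$ lie between the two segments. Let $c_x^A(t)$ evolve with $H_A$, the sum of the terms of $H$ inside $A$. We claim that for $t\ge0$
$$\|c_x(t)-c_x^A(t)\|\le C(1+t)^3W^{-c_1k}. \tag{7}$$

Write $H_A=H_0+J$, where $J$ consists of the two bonds joining the segments to the middle part. Then $c_x^A(t)=\Gamma^\dagger c_x^0(t)\Gamma$, where $\Gamma=e^{iH_0t}e^{-iH_At}$ and $c_x^0(t)$ is supported in the middle part.

Let $d$ be a creation or annihilation operator at an outermost site of $A$. The generator of $\Gamma$ is $e^{iH_0t}Je^{-iH_0t}$, and by Eq. (6) its commutator with $d$ is at most $C(1+t)W^{-c_1k}$. Consequently $\|[\Gamma,d]\|$ and $\|\{c_x^A(t),d\}\|$ are at most $C(1+t)^2W^{-c_1k}$. Duhamel's formula for the two bonds leaving $A$ now gives Eq. (7).

### C. Averaging over a potential shift

Let $\Phi(\epsilon)$ be the average of $|\rho_{yx}|^2$ over eigenstates at fixed potentials, and let $B=c_y^\dagger c_x$. The next estimate is in the spirit of Wegner's bound [19].

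**Lemma 3.** *Let $A$ be a set of sites, and let $B^s(t)$ evolve with potentials $\epsilon+s1_A$. Suppose that for $0\le s\le\delta$ and $0\le t\le T$,*
$$\|B^s(t)-e^{\pm ist}\tilde B(t)\|\le\zeta ,$$
*where the sign is fixed, $\tilde B$ is independent of $s$, and $\|\tilde B(t)\|\le1$. Then*
$$\frac1\delta\int_0^\delta\Phi(\epsilon+s1_A)\,ds\le\frac{2\pi}{T\delta}+2\zeta+2\beta\delta|A| . \tag{8}$$

*Proof.* Put $X_s=T^{-1}\int_0^Te^{\pm ist}\tilde B(t)\,dt$. Equation (1) and the continuity of Gibbs states give
$$\Phi(\epsilon+s1_A)\le\langle|X_s|^2\rangle_\beta+2\zeta+2\beta\delta|A| ,$$
with the Gibbs state taken at $s=0$. By Plancherel's identity, $\int_{\mathbb R}|X_s|^2ds\le2\pi/T$ as an operator inequality. ∎

*Proof of Theorem 1.* We may assume that $r$ is large. Set $k=\lfloor(\ln r)/20\rfloor$. Consider the four zones at distances between $r/8$ and $r/4$ on either side of $x$ and of $y$. Each contains at least $r/(50k)$ disjoint segments of $5k$ sites. By Lemma 2, all four contain an insulating segment, except with probability $4e^{-\sqrt r/(50k)}$.

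On this event, Eq. (7) confines $c_x(t)$ and $c_y^\dagger(t)$ to disjoint arcs. Let $A$ consist of all sites within $r/4$ of $y$. Shifting their potentials by $s$ multiplies the confined $c_y^\dagger(t)$ by $e^{ist}$ and leaves the confined $c_x(t)$ unchanged. Lemma 3 thus applies with $\zeta=CT^3W^{-c_1k}$.

Choose $\delta=r^{-z-1}$ and $T=r^{2z+1}$. If $c_1\ln W\ge40(7z+3)$, the right side of Eq. (8) is at most $C(1+\beta)r^{-z}$. The shift changes the distribution of the potentials by at most $C|A|\delta\le Cr^{-z}$ in total variation. Averaging over the disorder proves Eq. (4). The potentials at distance less than $r/8$ from $x$ were not used. ∎

## V. Occupation spectrum

### A. Limiting cases and main results

At $V=0$ the eigenstates are Slater determinants and $\Delta n=1$ for every $L$. A thermal ensemble of isolated sites instead has occupations $1/(1+e^{\beta\epsilon_x})$. We show that, with interactions, all these thermal values occur in a single eigenstate.

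Say that the occupations *fill a set $I$ at resolution $\eta$* if there is $c>0$ such that, for all sufficiently large $L$, the following holds with probability at least $1-\eta$:
$$\#\{\alpha:|n_\alpha-\lambda|\le\eta\}\ge cL\qquad\text{for every }\lambda\in I. \tag{9}$$

**Theorem 2 (Gaussian disorder).** *Let $V\ne0$ and $W\ge W_0(V,2)$. If $\beta>0$, the occupations fill $[0,1]$ at every resolution. In particular,*
$$\lim_{L\to\infty}\mathbb E\max_\alpha\,(n_\alpha-n_{\alpha+1})=0,\qquad\lim_{L\to\infty}\mathbb E\,\Delta n=0 .$$
*If $\beta=0$, they fill $\{1/2\}$ at every resolution.*

**Theorem 3 (box disorder).** *Let $V\neq0$, $b\ge0$, $\eta>0$ and $f=1/(1+e^b)$. There is $W_1(V,b,\eta)$ such that, for $W\ge W_1$ and $\beta=b/W$, the occupations fill $[f,1-f]$ at resolution $\eta$.*

The scaling $\beta=b/W$ measures the temperature in units of the single-particle bandwidth. On the event (9), the open interval $(n_{N+1}+\eta,\,n_N-\eta)$ cannot meet $I$. Theorem 3 therefore gives
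$$\Delta n\le\max(2\eta,\;f+\eta). \tag{10}$$
If $b>0$ and $\eta<\frac12-f$, any jump from above $1/2$ to below $1/2$ is at most $2\eta$.

Since $1/2\in I$, we also have $\Delta n\le2\eta+|n_N+n_{N+1}-1|$ on the event (9). The variables $n_N$ and $1-n_{N+1}$ have the same distribution. Thus, for large $L$ and including infinite temperature,
$$\mathbb E\,\Delta n\le3\eta+2\sqrt{\operatorname{var}n_N}. \tag{11}$$

At fixed $L$, by contrast, $\Delta n\to1$ in probability as $W\to\infty$ or $V\to0$. The limits $L\to\infty$ and $W\to\infty$ therefore do not commute. For Gaussian disorder, neither do $L\to\infty$ and $V\to0$.

### B. Absence of degeneracies in short chains

We need two nondegeneracy properties at a *fixed* value of $V$, with only the potentials varied. Generic nondegeneracy of gaps in related spin chains was proved by Huang [20]. Here both properties follow from one lemma about eigenvalues that depend linearly on a boundary potential.

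Let $K(u)=K_0+\sum_{x=1}^\ell u_xS_x$ be a Hermitian matrix, possibly depending linearly on a further real parameter. Assume that the $S_x$ are commuting Hermitian matrices with integer eigenvalues. For each $k<\ell$, with $A_k=S_1+\dots+S_k$, assume a decomposition
$$K=K'+J+J^\dagger,\quad[A_k,K']=0,\quad[A_k,J]=J,\quad[J,J^\dagger]=\tfrac14(S_k-S_{k+1}). \tag{12}$$
For an open chain, this holds with $S_x=\hat n_x$ and $J=-\frac12c_k^\dagger c_{k+1}$.

Call a parameter point *regular* if the number of distinct eigenvalues is maximal. This number is the rank of the matrix $(\operatorname{Tr}K^{i+j})_{i,j\ge0}$, so the other points form a proper algebraic subset. Near a regular point the distinct eigenvalues $\mathcal E(u)$ are analytic. By the Hellmann–Feynman theorem, every normalized eigenvector there satisfies $\langle S_x\rangle=\partial\mathcal E/\partial u_x$.

As $u_1\to\infty$, the eigenvalues of $K$ are $mu_1+\mathcal E'+o(1)$, counted with multiplicity. Here $\mathcal E'$ runs through the spectrum of $K-u_1S_1$ compressed to the subspace $S_1=m$.

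**Lemma 4.** *Let $g(E,u)$ be a polynomial factor of $\det(E-K(u))$, monic and nonconstant in $E$. Suppose there is an integer $m$ such that, for almost all values of the other parameters, every root of $g$ is $mu_1+O(1)$ as $u_1\to\infty$. Then, at regular points, every normalized eigenvector belonging to a root of $g$ has $\langle S_x\rangle=m$ for all $x$.*

*Proof.* The coefficients of $g(E+mu_1,u)$ are polynomials in $u_1$ that stay bounded, so they do not depend on $u_1$. Thus each root has $\partial_1\mathcal E=m$ near a regular point.

Suppose that $\partial_x\mathcal E=m$ there for all $x\le k$. Then $\mathcal E(u)+kmw$ is an eigenvalue of $K(u)+wA_k$ for small $w$. The determinant is polynomial in $w$, so this holds for all $w$. For large $w$ the shifted point is regular. A corresponding normalized eigenvector $\psi$ therefore has $\langle A_k\rangle=km$ and $\langle S_{k+1}\rangle=\partial_{k+1}\mathcal E(u)$.

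Let $\psi_j$ be its component with $A_k=km+j$. The equation $w(A_k-km)\psi=(\mathcal E(u)-K(u))\psi$ gives
$$\psi_1=-J\psi_0/w+O(w^{-2}),\qquad\psi_{-1}=J^\dagger\psi_0/w+O(w^{-2}),$$
and $\psi_j=O(w^{-2})$ for $|j|\ge2$. Hence
$$0=w^2\langle A_k-km\rangle=-\langle[J,J^\dagger]\rangle+O(w^{-1})=\tfrac14(\partial_{k+1}\mathcal E-m)+O(w^{-1}).$$
Letting $w\to\infty$ completes the induction. ∎

Let $H_N(u)$ be the open chain of $\ell$ sites with potentials $u$. In this subsection the particle number $N$ is arbitrary. Let $\mathbf e_1=(1,0,\dots,0)$.

**Lemma 5.** *Let $V\ne0$. If $N\ne N'$ or $v\ne0$, then*
$$K(u)=H_N(u+v\mathbf e_1)\otimes1-1\otimes H_{N'}(u)$$
*has simple spectrum for almost every $u$. In particular, the transitions from $N$ to $N-1$ particles almost always have distinct frequencies.*

*Proof.* Equation (12) holds with
$$S_x=\hat n_x\otimes1-1\otimes\hat n_x,\qquad J=-\tfrac12c_k^\dagger c_{k+1}\otimes1+\tfrac12\,1\otimes c_{k+1}^\dagger c_k .$$
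We use induction on $\ell$. For $\ell=1$ the space is one-dimensional. If the claim fails at length $\ell$, the discriminant vanishes identically, so $\det(E-K)$ has a repeated factor $g$.

Consider the compressions to $S_1=\pm1$. Up to a constant and a common shift of $u_2$, they have the same form on $\ell-1$ sites, with offset $v=\pm V\ne0$. By induction their spectra are almost always simple. The roots of $g$ are multiple eigenvalues, so they must have $m=0$.

By Lemma 4, a root of $g$ is then locally a constant $E_0$, and $N-N'=\sum_x\langle S_x\rangle=0$. Thus $v\ne0$, and the polynomial $\det(E_0-K(u))$ vanishes identically.

Put $p(E,u)=\det(E-H_N(u))$. It follows that $p(E,u)$ and $p(E+E_0,u+v\mathbf e_1)$ share an irreducible factor $p_1$, monic in $E$. The top-degree part of $p$ is $\prod_\sigma(E-\sigma\cdot u)$, where $\sigma$ runs over occupation patterns. This product has no repeated factor, so different irreducible factors of $p$ have different top-degree parts.

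Translations preserve top-degree parts. Hence $p_1$ is invariant under translation by $(E_0,v\mathbf e_1)$. Being a polynomial, it is invariant under all real multiples of that translation. Its roots therefore have constant slope $m=E_0/v$ in $u_1$, and $m$ must be $0$ or $1$.

Lemma 4 for a single chain now gives $N=0$ or $N=\ell$. Then $K$ acts on a one-dimensional space, a contradiction. ∎

**Lemma 6.** *Consider the open chain with potentials $(u_1,\dots,u_\ell,h,u_\ell,\dots,u_1)$ and fixed particle number. For every $V$ and almost every $(u,h)$, its even and odd reflection sectors have no common eigenvalue.*

*Proof.* Let $\bar x$ be the mirror image of $x$, and let $o$ be the center. Equation (12) holds with $S_x=\hat n_x+\hat n_{\bar x}$ and with $J$ equal to $-\frac12c_k^\dagger c_{k+1}$ plus its mirror image.

The claim is trivial for $\ell=0$. If it first fails at $\ell$, the characteristic polynomials of the two sectors have a common factor $g$. The compressions to $S_1=0$ and $S_1=2$ are shorter symmetric chains, on which the reflection acts as their own reflection up to a sign. By induction, all roots of $g$ have $m=1$.

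At a regular point, Lemma 4 thus gives an eigenspace of dimension at least two in which every unit vector $\psi$ has $\langle S_x\rangle=1$ for all $x$. Then $\langle\hat n_o\rangle=N-\ell$ is $0$ or $1$.

Suppose it is $0$, and put $d_x=c_x+c_{\bar x}$. If an operator annihilates an eigenvector, so does its commutator with the Hamiltonian. Hence $c_o\psi=0$ implies $d_\ell\psi=0$.

Whenever $d_x\psi=0$, the even orbital on $\{x,\bar x\}$ is empty. Since $\langle S_x\rangle=1$, the odd orbital is filled and $S_x\psi=\psi$. Now suppose that $d_y\psi=0$ for $x\le y\le\ell$, with $x\ge2$. The equation $[d_x,H]\psi=0$ contains $-\frac12d_{x-1}\psi$, which has $S_x=1$. Its remaining nonzero terms have $S_x=0$. Therefore $d_{x-1}\psi=0$.

So all odd orbitals are filled and all even orbitals are empty. This fixes $\psi$ up to a phase, a contradiction. If $\langle\hat n_o\rangle=1$, use the adjoint operators. ∎

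### C. Thermal occupations in nested mirror clusters

A *cluster* is an open chain on sites $1,\dots,\ell$ with potentials $u$. It lies between two frozen sites $0$ and $\ell+1$ with occupations $a,a'\in\{0,1\}$. Its Hamiltonian $H_u^{aa'}$ includes the interaction with these two sites.

Fix $\lambda\in(0,1)$. We use two types of stationary reference state $\pi$:

1. All $\ell+2$ sites are independently occupied with probability $\lambda$.
2. Both frozen sites are empty, and the cluster is in the grand-canonical state proportional to $e^{-\beta H_u^{00}}$, for a given $\beta>0$.

**Proposition 1.** *Let $V\ne0$ and $B_j=c_j^\dagger c_1$. For either type and every $\xi>0$, there is a cluster with*
$$\sum_{j=1}^\ell\pi\big(|PB_j-\lambda\delta_{j1}|^2\big)<\xi . \tag{13}$$

*Proof.* Let $b_j=\pi(B_j)$. For both types, $b_j$ is also the conditional mean given $a,a'$. The left side of Eq. (13) is $F(u)+G(u)$, where
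$$F(u)=\sum_j\pi(|PB_j-b_j|^2),\qquad G(u)=\sum_j|b_j-\lambda\delta_{j1}|^2 .$$
Let $p(u)$ be the largest eigenvalue of the cluster's density matrix given $a,a'$. The functions $G$ and $p$ are continuous in $u$, and $F$ is upper semicontinuous by Eq. (2).

We double the cluster by forming $u'=(u_1,\dots,u_\ell,h,u_\ell,\dots,u_1)$. For almost every $u$, Lemma 5 applies to all four $H_u^{aa'}$, and Lemma 6 applies to $H_{u'}^{00}$ and $H_{u'}^{11}$ for almost every $h$. Fix such a $u$ and let $h\to\infty$ through admissible values.

By Lemma 1 the center freezes, with some occupation $\mu$. In the limit of the reference state, $a,\mu,a'$ are independent. Each equals one with probability $\lambda$ for type 1, and with probability zero for type 2. Given these labels, the two halves are independent and in their own reference states. In particular,
$$G(u')\to G(u),\qquad\limsup p(u')\le p(u)^2 .$$

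To bound $F(u')$, we apply Eq. (2) at finite $T$, let $h\to\infty$, and then let $T\to\infty$. This bounds each term by the corresponding quantity for the decoupled halves. Since a variance is at most the second moment about any constant, we may subtract the limiting means. There are three kinds of terms.

*Sites in the left half.* If $a=a'$, the doubled cluster is reflection symmetric. Let $\bar B_j$ be the mirror image of $B_j$. The operator $B_j-\bar B_j$ conserves particle number and reverses reflection parity, so by Lemma 6 it has no conserved part. In this sector we may therefore replace $B_j$ by $(B_j+\bar B_j)/2$ *before* taking the limit.

After decoupling, $PB_j-b_j$ and $P\bar B_j-b_j$ are conditionally independent, centered, and have equal second moments. Averaging them halves the contribution. If $a\ne a'$, we keep $B_j$. Given $a$ and $\mu$, the event $a'=a$ has probability at least $\min(\lambda,1-\lambda)$. The left half thus contributes at most $qF(u)$, where
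$$q=1-\tfrac12\min(\lambda,1-\lambda)<1 .$$

*The center.* Under the frozen dynamics, $B_j(t)$ is $e^{iht}$ times a smooth function independent of $h$. Its average over $[0,T]$ tends to zero.

*Sites in the right half.* For the decoupled halves, $PB_j=\sum_\omega(c_j^\dagger)_{-\omega}(c_1)_\omega$. Given $a,\mu,a'$, independence and stationarity imply
$$\pi(|PB_j|^2)=\sum_\omega\pi\big(|(c_j^\dagger)_{-\omega}|^2\big)\,\pi\big(|(c_1)_\omega|^2\big)\le\max_\omega\pi\big(|(c_1)_\omega|^2\big).$$
By Lemma 5, a frequency $\omega$ belongs to at most one transition for each initial particle number. Each transition has weight at most $p(u)$, so the maximum is at most $\ell p(u)$. This is the step that requires $V\ne0$.

Adding the three contributions gives
$$\limsup_{h\to\infty}F(u')\le qF(u)+\ell^2p(u). \tag{14}$$

Start from a single site with mean occupation $\lambda$. For type 2 its potential is $V+\beta^{-1}\ln[(1-\lambda)/\lambda]$. Fix $\Lambda$ with $\max(\lambda,1-\lambda)<\Lambda<1$.

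At each step, perturb $u$ slightly to an admissible point and double it with a sufficiently large $h$. After $k$ steps the length is $\ell_k=2^{k+1}-1$. By the continuity properties and Eq. (14), we can maintain
$$G_k<\xi/2,\qquad p_k<\Lambda^{2^k},\qquad F_{k+1}\le qF_k+\ell_k^2\Lambda^{2^k}+2^{-k}.$$
Hence $F_k\to0$, which proves Eq. (13). ∎

### D. Clusters in the disordered chain

We first record an equivalence of ensembles. Let $Z$ be the trace of $e^{-\beta H}$ over the full Fock space.

**Lemma 7.** *As $L\to\infty$, $L^{-1}\ln(Z/Z_{L/2})\to0$ in probability.*

*Proof.* Cut the ring into blocks of $k$ sites, the last possibly shorter. This changes both logarithms by at most $C\beta(L/k+1)$.

In the cut grand-canonical system, sample the block particle numbers together with the disorder. They are independent and bounded. By particle–hole symmetry, each has mean equal to half its block length. By Chebyshev's and Markov's inequalities, with probability tending to one the sectors with $|N-L/2|\le L^{2/3}$ carry at least half of $Z$. One of them has $Z_N\ge Z/(2L+2)$.

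Adding or removing a particle changes a block's partition function by a factor at most $e^D$, where $D=C_k(1+\beta)(1+\max_x|\epsilon_x|)$. Assignments of block numbers with total $N$ can be mapped to those with total $N\pm1$ by changing one block, at most $L$ to one. Thus $|\ln Z_{N+1}-\ln Z_N|\le D+\ln L$.

With probability tending to one, $\max_x|\epsilon_x|\le W\ln L$. The cut system then has $\ln(Z/Z_{L/2})=O(L^{2/3}\ln L)$. Let $L\to\infty$ and then $k\to\infty$. ∎

*Proof of Theorems 2 and 3.* It suffices to treat one value of $\lambda$ at arbitrarily small resolution $\eta$. A finite net and a union bound then give Eq. (9). We choose a type of reference state and an offset $u_0$ as follows.

- If $\beta=0$, take type 1 with $\lambda=1/2$ and $u_0=0$.
- For box disorder with $b>0$ and $f<\lambda<1-f$, take type 1 and define $u_0$ by $e^{\beta u_0}=(1-\lambda)/\lambda$. Then $u_0/W$ is a fixed point of $(-1,1)$.
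- For Gaussian disorder with $\beta>0$ and $0<\lambda<1$, take type 2 and $u_0=0$.

Set $\xi=\eta^3/25$. By Proposition 1 and Eq. (2), there are a cluster $u$ and a time $T$ such that
$$Q=\sum_{j=1}^\ell|(B_j)_T-\lambda\delta_{j1}|^2\qquad\text{satisfies}\qquad\pi(Q)<\xi .$$
The operator $Q$ acts on sites $0,\dots,\ell+1$. It conserves particle number and both end occupations, and $0\le Q\le4\ell$.

Divide the ring into cells of $\ell+4$ sites, ignoring a remainder. Call a cell *marked* if each of its potentials, minus $u_0$, is within $\delta$ of the corresponding entry of
$$(0,h,u_1,\dots,u_\ell,h,0).$$
Below we choose parameters in the order $\delta,R,\delta',T',h$. For box disorder, $W$ is chosen after these, and we may assume $\beta\le1$. The limit $L\to\infty$ comes last.

A cell is marked with positive probability. For box disorder this holds once $W$ is large. If $M$ counts the marked cells, then $\mathbb EM$ grows linearly in $L$ and $M/\mathbb EM\to1$ in probability.

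For a marked cell $g$, let $x_g$ be the first site of its cluster, let $Q_g$ be the corresponding copy of $Q$, and define
$$r_g=\sum_y|\rho_{yx_g}-\lambda\delta_{yx_g}|^2 .$$
We split the sum over $y$ into three parts.

*Sites in the cluster.* Freeze the two barriers using Lemma 1, and replace the cluster potentials by $u_0+u_j$. This changes each $(B_j)_T$ by at most $C(1+T)/h+2T\ell\delta$. The offset $u_0$ does not affect the frozen evolution of $B_j$. For small $\delta$ and large $h$, Eq. (1) bounds this part by $\langle n|Q_g|n\rangle+\xi$.

*Sites farther than $R$ from $x_g$.* Take $R>8(\ell+4)$ and use Theorem 1 with $z=2$. Conditionally on the cell being marked, this part has mean at most $C(1+\beta)/R$. This is below $\xi$ for large $R$.

*The remaining sites.* There are at most $2R$ of them. Let $A$ consist of the $\ell$ cluster sites. The frozen Hamiltonian conserves the particle number in $A$. A shift $s$ on $A$ therefore multiplies the frozen evolution of $c_y^\dagger c_{x_g}$ by $e^{-ist}$. Lemma 3 applies with shifts up to $\delta'$, time $T'$ and $\zeta=C(1+T')/h$.

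The shift changes the conditional distribution of the potentials by an amount that vanishes in total variation as $\delta'\to0$. This is uniform in $h$, and for box disorder also in $W$. Taking $\delta'$ small, then $T'$ large, then $h$ large makes the conditional mean of this part at most $\xi$.

Together these estimates give
$$\mathbb E\sum_gr_g\le\mathbb E\sum_g\langle Q_g\rangle_\beta+3\xi\,\mathbb EM . \tag{15}$$

Next we compare the Gibbs state with $\pi$. Let $\tau=1/(4\ell)$ and $X=\tau\sum_gQ_g$. Apply the Peierls–Bogoliubov inequality in the half-filled sector, and then enlarge the trace to Fock space:
$$\langle X\rangle_\beta\le\ln\frac{\operatorname{Tr}e^{-\beta H+X}}{\operatorname{Tr}e^{-\beta H}}+\ln\frac Z{Z_{L/2}} . \tag{16}$$
We claim that the first term is at most $M[\ln\pi(e^{\tau Q})+\tau\xi]$.

For type 1, replace the terms of $\beta H$ that touch sites $0,\dots,\ell+1$ of a marked cell by $\beta u_0(\hat n_0+\dots+\hat n_{\ell+1})$. The error per cell is at most $C(u,h)\beta$. It is zero if $\beta=0$, and otherwise tends to zero as $W\to\infty$. The ratio of traces then factorizes into $\pi(e^{\tau Q})^M$.

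For type 2, freeze all marked barriers by Lemma 1. The conjugation changes $X$ by at most $\|[Y,X]\|\le CM/h$. Then replace the cluster potentials by $u$. The total error is at most $C(1+\beta)(h^{-1}+\ell\delta)$ per cell.

The barrier occupations are now conserved. Occupying one barrier lowers the exponent by at least $\beta h-C(1+\beta)$. The numerator is therefore at most $(1+e^{-\beta h+C(1+\beta)})^{2M}$ times its part with all barriers empty. The denominator is at least its part with all barriers empty. The ratio of these two parts factorizes and is at most $\pi(e^{\tau Q})^M$ by the Golden–Thompson inequality. Small $\delta$ and large $h$ give the claim.

Since $0\le\tau Q\le1$, we have $\ln\pi(e^{\tau Q})\le2\tau\pi(Q)<2\tau\xi$. Equation (16) and Lemma 7 yield
$$\sum_g\langle Q_g\rangle_\beta\le3\xi M+o(L)$$
in probability. The left side is at most $4L$, so the bound also holds in the mean. Equation (15) becomes
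$$\mathbb E\sum_gr_g\le6\xi\,\mathbb EM+o(L).$$
By Markov's inequality, $\sum_gr_g$ exceeds $\eta^2\,\mathbb EM/4$ with probability at most $24\eta/25+o(1)$. For large $L$, with probability at least $1-\eta$, we thus have both $M\ge\mathbb EM/2$ and $\sum_gr_g\le\eta^2M/2$.

Finally, let $\phi_\alpha$ be the natural orbitals and put $w_\alpha=\sum_g|\phi_\alpha(x_g)|^2$. Then
$$0\le w_\alpha\le1,\qquad\sum_\alpha w_\alpha=M,\qquad\sum_gr_g=\sum_\alpha(n_\alpha-\lambda)^2w_\alpha .$$
The orbitals with $|n_\alpha-\lambda|>\eta$ have total weight at most $M/2$. Hence at least $M/2\ge cL$ occupations lie within $\eta$ of $\lambda$. ∎

## VI. Summary and outlook

We have shown that the occupation discontinuity of a strongly disordered interacting chain vanishes in the thermodynamic limit, for Gaussian disorder at any finite nonzero temperature. For box disorder, the thermal range of occupations is filled to any prescribed resolution at sufficiently large $W$. These statements hold whether or not the chain is many-body localized. If the Gaussian chain has an MBL phase at strong disorder, then $\Delta n$ is not an order parameter for it at these temperatures. Equation (9) also gives an extensive lower bound on $\sum_\alpha n_\alpha(1-n_\alpha)$, which proves at strong disorder the volume law observed in Ref. [12].

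The clusters we use are extremely rare, and we give no useful estimate of the constant $c$. Our results are therefore consistent with the finite-size data of Refs. [5–7]. They also allow most occupations to remain close to zero or one.

Several questions remain open. For box disorder we have not proved that $\Delta n$ vanishes exactly at fixed $W$, because the nested barriers must fit inside $[-W,W]$. At exactly infinite temperature we obtain $\Delta n\le\frac12+\eta$ with high probability, and Eq. (11) gives a small discontinuity only if $n_N$ self-averages. Localization of the exact natural orbitals is also unproved. Finally, our argument relies on rare regions and does not cover the Aubry–André potential considered in Ref. [6].

## References

[1] D. M. Basko, I. L. Aleiner and B. L. Altshuler, Ann. Phys. (N.Y.) **321**, 1126 (2006); I. V. Gornyi, A. D. Mirlin and D. G. Polyakov, Phys. Rev. Lett. **95**, 206603 (2005).

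[2] M. Serbyn, Z. Papić and D. A. Abanin, Phys. Rev. Lett. **111**, 127201 (2013); D. A. Huse, R. Nandkishore and V. Oganesyan, Phys. Rev. B **90**, 174202 (2014).

[3] J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016); see also *A proof of many-body localization from the limited level attraction assumption*, arXiv:2612.37679.

[4] P. Sierant, M. Lewenstein, A. Scardicchio, L. Vidmar and J. Zakrzewski, arXiv:2403.07111.

[5] S. Bera, H. Schomerus, F. Heidrich-Meisner and J. H. Bardarson, Phys. Rev. Lett. **115**, 046603 (2015).

[6] S. Bera, T. Martynec, H. Schomerus, F. Heidrich-Meisner and J. H. Bardarson, Ann. Phys. (Berlin) **529**, 1600356 (2017), arXiv:1611.01687.

[7] B. Villalonga, X. Yu, D. J. Luitz and B. K. Clark, arXiv:1710.05036.

[8] O. Shtanko *et al.*, arXiv:2307.07552.

[9] T. L. M. Lezama, S. Bera, H. Schomerus, F. Heidrich-Meisner and J. H. Bardarson, Phys. Rev. B **96**, 060202(R) (2017).

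[10] S. J. Garratt, S. Roy and J. T. Chalker, arXiv:2107.12387.

[11] N. Laflorencie, J. Colbois and F. Alet, arXiv:2504.10566.

[12] P. R. Nicácio Falcão, J. Zakrzewski and P. Sierant, arXiv:2602.00245.

[13] W. De Roeck, L. Giacomin, F. Huveneers and O. Prośniak, *Absence of normal heat conduction in strongly disordered interacting quantum chains*, arXiv:2408.04338.

[14] K. Agarwal, S. Gopalakrishnan, M. Knap, M. Müller and E. Demler, Phys. Rev. Lett. **114**, 160401 (2015).

[15] S. Jitomirskaya and B. Simon, Commun. Math. Phys. **165**, 201 (1994); A. Hof, O. Knill and B. Simon, Commun. Math. Phys. **174**, 149 (1995).

[16] T. Iadecola and M. Schecter, arXiv:1805.05360.

[17] B. Kloss, J. C. Halimeh, A. Lazarides and Y. Bar Lev, Nat. Commun. **14**, 3778 (2023).

[18] Y.-T. Tu, Z.-J. Li and S. Das Sarma, arXiv:2608.00157.

[19] F. Wegner, Z. Phys. B **44**, 9 (1981).

[20] Y. Huang, arXiv:2104.02053.
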